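\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
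\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Preservation of stability on elliptic surfaces]
{Preservation of stability by relative Fourier-Mukai transforms on arbitrary minimal elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshioka showed that relative Fourier-Mukai transforms preserve $(f,G,H)$-semistability on an elliptic surface with irreducible fibers, provided that $G$ is general. We prove this for every $G$. For arbitrary singular fibers we determine exactly the $G$ for which a transform preserves stability, and we repair the other cases by a numerically trivial autoequivalence.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland \cite{Br1} constructed relative Fourier-Mukai transforms and used them to extend to higher rank Friedman's description \cite{F} of moduli of stable sheaves on elliptic surfaces. These transforms preserve Gieseker stability only under additional conditions (see \cite{Y1}, \cite{Y2}, \cite{BH}). Yoshioka introduced a notion of stability which is better suited to them, first for coprime rank and fiber degree \cite{Y3} and then in general \cite{Y}. In this paper we determine when this notion is preserved.

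Let $\pi:X\to C$ be a relatively minimal projective elliptic surface over $\mathbb{C}$ with fiber class $f$. A \emph{triple} $(f,G,H)$ consists of $G\in K(X)_\Q$ with $\rk G>0$ and a $\pi$-ample $\Q$-divisor $H$ with $(H\cdot f)=1$ and $(H^2)=0$. We write $\gamma=c_1(G)/\rk G$ and $\mu_f(E)=(c_1(E)\cdot f)/\rk E$. For a class $w$ of rank $0$ we put
\begin{equation}\label{eq:theta}
\chi_\gamma(w)=\chi(w)-(\gamma\cdot c_1(w)),\qquad
\theta_{\gamma,H}(w)=\bigl(\chi_\gamma(w),(H\cdot c_1(w))\bigr)\in\R^2,
\end{equation}
and we order $\R^2$ lexicographically.

Following \cite[Defn.~3.5, 3.7]{Y}, a sheaf $E$ with $\mu_f(E)>(\gamma\cdot f)$ is \emph{$(f,G,H)$-semistable} if it is a semistable bundle on the generic fiber and
$$
\theta_{\gamma,H}\bigl([E_1]-\tfrac{\rk E_1}{\rk E}[E]\bigr)\le 0
$$
for all subsheaves $E_1$ with $(c_1(E_1)\cdot f)=\mu_f(E)\rk E_1$. We call it \emph{stable} if the inequality is strict for $E_1\ne0,E$. A complex $E$ of positive rank with $\mu_f(E)<(\gamma\cdot f)$ is (semi)stable if its derived dual $E^\vee$, or equivalently $E^\vee(K_X)$, is a $(f,G^\vee,H)$-(semi)stable sheaf.

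The main theorem of \cite{Y} (Thm.~1.1, 6.12) concerns the transform $\Phi$ defined by a fine moduli space $X'$ of stable sheaves on fibers. It states that if $E$ is semistable and $\rk\Phi(E)\ne0$, then a shift of $\Phi(E)$ is semistable for some triple on $X'$. It has two hypotheses: $G$ is general, and all fibers are irreducible (the latter is imposed in \cite[\S3.1]{Y}). One special case of a non-general $G$ is noted in \cite[Rem.~6.7]{Y}.

We first remove the hypothesis on $G$. We allow every \emph{relative equivalence} $\Phi:\D(X)\to\D(X')$, that is, every equivalence which matches the complexes supported on corresponding fibers. Its action on numerical classes is denoted by $\ol\Phi$.

\begin{thm}[{cf.\ Theorem \ref{thm:irr}}]\label{thm:A}
Assume that all fibers are irreducible. Let $\Phi$ be a relative equivalence, $(f,G,H)$ any triple, and $v$ a class with $\rk v>0$, $\mu_f(v)\ne(\gamma\cdot f)$ and $\rk\ol\Phi(v)\neq0$. There are a triple $(f',G',H')$ and an integer $k$ such that an object $E$ of class $v$ is $(f,G,H)$-(semi)stable if and only if $\Phi(E)[k]$ is $(f',G',H')$-(semi)stable.
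\end{thm}

To treat reducible fibers we define $\theta$-stability for a class of linear maps $\theta$ to $\R^2$, called \emph{weights}. Up to shift, $(f,G,H)$-stability is $\theta_{\gamma,H}$-stability if $\mu_f(E)>(\gamma\cdot f)$ and $\theta_{\gamma,-H}$-stability otherwise. We say that $\Phi$ \emph{preserves $\theta$-stability} if, after replacing $\Phi$ by a shift, $\Phi_*\theta:=\theta\circ\ol\Phi^{-1}$ is a weight and, for all $E\in\D(X)$,
$$
E\text{ is $\theta$-(semi)stable}\iff\Phi(E)\text{ is $\Phi_*\theta$-(semi)stable}.
$$
Since integral functors commute with base change, $\Phi$ then identifies the moduli stacks.

Suppose that this holds for $\theta=\theta_{\gamma,\pm H}$ and that $\rk\Phi(G)\ne0$. Then $\Phi_*\theta$-stability is defined by \eqref{eq:theta} with $\gamma'=c_1(\Phi(G))/\rk\Phi(G)$, as in \cite{Y}, and with a class $H''$ which need not be relatively ample. The class $H''$ matters only when $\gamma'$ lies on a wall (Lemma \ref{lem:finite}).

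The second hypothesis cannot be removed, and the next theorem gives the exact range of validity. A \emph{root} is a divisor $D$ supported on one fiber with $(D^2)=-2$.

\begin{thm}[{cf.\ Theorem \ref{thm:roots}}]\label{thm:B}
Let $\Phi$ be defined by a fine moduli space of $\beta$-twisted stable sheaves with $(\rk,c_1,\chi)=(0,r_0f,d_0)$, where $(\beta\cdot f)=d_0/r_0$. Then $\Phi$ preserves $\theta_{\gamma,H}$-stability if and only if there is no pair of an effective root $D$ and an integer $a$ such that
$$
\begin{cases}
(\beta\cdot D)<a<(\gamma\cdot D) & \text{if }(\gamma\cdot f)\le d_0/r_0,\\
(\gamma\cdot D)\le a<(\beta\cdot D) & \text{if }(\gamma\cdot f)> d_0/r_0.
\end{cases}
$$
If there is such a pair, then there is a $(f,G,H)$-stable sheaf $E$ of rank $1$ with $\rk\Phi(E)\ne0$ such that no shift of $\Phi(E)$ is semistable for any triple on $X'$.
\end{thm}

The failure can be corrected without changing the action on classes.

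\begin{thm}[{cf.\ Theorem \ref{thm:correct}}]\label{thm:C}
Let $\Phi$ be a relative equivalence and $\theta=\theta_{\gamma,\pm H}$, where $\rk\Phi(G)\ne0$. There is an autoequivalence $\Xi$ of $\D(X')$, acting trivially on numerical classes and equal to the identity away from the reducible fibers, such that $\Xi\circ\Phi$ preserves $\theta$-stability. In particular the stack of $\theta$-semistable objects of any class is isomorphic to the stack for the transformed weight and the transformed class.
\end{thm}

For a given class, the condition $\rk\Phi(G)\ne0$ can be arranged by moving $G$ without changing the (semi)stable objects (Corollary \ref{cor:slide}). Our last result extends the identification with Gieseker moduli in \cite[Cor.~6.15]{Y} to all $G$ and all fibers.

\begin{thm}[{cf.\ Theorem \ref{thm:Gieseker}}]\label{thm:D}
Every moduli stack of $(f,G,H)$-semistable objects is carried by an autoequivalence of $\D(X)$ onto a moduli stack of twisted Gieseker semistable sheaves on $X$. Hence it has a projective moduli space.
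\end{thm}

The proofs rest on describing stability through a tilted heart in the category of complexes supported on fibers. The description is modeled on the flat families of Abramovich and Polishchuk \cite{AP}. We recognize the heart from the skyscraper sheaves, as Bridgeland does for K3 surfaces in \cite[\S10]{Br2}, and we use spherical twists as in \cite[\S12]{Br2}. The action of relative transforms on particular Bridgeland stability conditions is studied in \cite{LLM}, \cite{LM}, \cite{Y4}, and autoequivalences of elliptic surfaces are studied in \cite{U}. We do not consider equivalences which fail to respect the fibrations.

Section \ref{sect:pre} collects preliminaries. In section \ref{sect:stab} we define $\theta$-stability, and in section \ref{sect:wall} we prove local finiteness of walls. The theorems are proved in section \ref{sect:FM}, and section \ref{sect:ex} contains an example.

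\section{Preliminaries}\label{sect:pre}

\subsection{Notation.}
The class of $E\in\D(X)$ is $[E]=(\rk E,c_1(E),\chi(E))\in N(X):=\Q\oplus\NS(X)_\Q\oplus\Q$. We set $\varrho=(0,0,1)$ and
$$
N_0(X)=\{(0,\xi,a)\mid(\xi\cdot f)=0\},\qquad \Pi(X)=\{(0,kf,a)\mid k,a\in\Q\}.
$$
For $v=(r,\xi,a)$ we put $v_f=(0,rf,(\xi\cdot f))$. For classes of rank $0$ we have $\chi(w,w')=-(c_1(w)\cdot c_1(w'))$ and $\chi(G,w)=\rk G\,\chi_\gamma(w)$. Since $K_X$ is numerically a multiple of $f$, tensoring by $K_X$ or by a line bundle from $C$ acts trivially on $N_0(X)$. The derived dual acts on $N_0(X)$ by $(0,\xi,a)\mapsto(0,-\xi,a)$.

We write $X_c$ for a closed fiber, $X_\eta$ for the generic fiber and $E_\eta$ for the restriction to it. Let $U\subset C$ be the open set over which the fibers are irreducible (possibly multiple). Let $\D_c(X)$ be the category of complexes supported on $X_c$ and $\D_\pi(X)=\bigoplus_c\D_c(X)$. The sheaves in $\D_\pi(X)$ are the \emph{fiber sheaves}, and they form the category $\Coh_\pi(X)$.

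The components $\Gamma$ of a reducible fiber are the simple roots of an affine root system of type $ADE$, whose real roots are the roots supported on this fiber. Let $W$ be the group generated by the reflections in all such $\Gamma$. Every root is effective or anti-effective, and is $W$-conjugate to some $\Gamma$. If $H_0\in\NS(X)_\R$ is orthogonal neither to $f$ nor to any root, then $H_0$ or $-H_0$ is $W$-conjugate to a $\pi$-ample class.

\begin{rem}\label{rem:brick}
Let $T\ne0$ be a fiber sheaf such that all non-zero maps $T\to T$ and $T(-K_X)\to T$ are isomorphisms. Then $T$ is supported on one fiber and $-(c_1(T)^2)=\chi(T,T)\le2$. As this number is even, $c_1(T)$ is a root or lies in $\Q f$.
\end{rem}

\subsection{Relative equivalences.}
Let $X'\to C$ be a second relatively minimal elliptic surface, with fiber class $f'$. A Fourier-Mukai equivalence $\Phi:\D(X)\to\D(X')$ is \emph{relative} if $\Phi(\D_c(X))=\D_c(X')$ for all $c$. The set $U$ is then the same for $X$ and $X'$, because $c\in U$ if and only if $\chi$ vanishes identically on $\D_c(X)\times\D_c(X)$.

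A \emph{slice} of $\D(X_\eta)$ is a shift of the abelian category of semistable sheaves of a fixed slope $\mu\in\Q\cup\{\infty\}$. Here torsion sheaves have slope $\infty$.

\begin{lem}\label{lem:generic}
Let $\Phi$ be a relative equivalence.
\begin{enumerate}
\item[(1)] $\Phi$ induces an equivalence $\D(X_\eta)\to\D(X'_\eta)$ which maps slices onto slices.
\item[(2)] $\ol\Phi$ maps $\Pi(X)$ onto $\Pi(X')$ and $N_0(X)$ onto $N_0(X')$. Moreover $\ol\Phi(v_f)$ is a positive multiple of $\ol\Phi(v)_{f'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\D(X_\eta)=\D(X)/\D_\pi(X)$. Harder-Narasimhan filtrations split on a curve of genus $1$. So an indecomposable object $A$ lies in a slice and has a phase $\phi(A)$, with $\phi(A[1])=\phi(A)+1$. For indecomposable $A,B$ write $A\prec B$ if $\Hom^*(A,B)$ is non-zero and concentrated in degree $0$. By Riemann-Roch and Serre duality this means $0<\phi(B)-\phi(A)<1$. Phases are dense in $\R$, so $A$ and $A'$ lie in the same slice if and only if $\{B\mid A\prec B\}=\{B\mid A'\prec B\}$. This condition is invariant under equivalences.

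(2) The classes of $\D_c(X)$, $c\in U$, span $\Pi(X)$, and $N_0(X)$ is its orthogonal for $\chi$. The form $(x,v)\mapsto\chi(x,v_f)$ is the Euler form of $X_\eta$, an alternating form on the plane $N(X)/N_0(X)$. So $\ol\Phi$ multiplies it by a constant, which is positive because $\prec$ is preserved. The last claim follows, since $\ol\Phi$ preserves the non-degenerate form $\chi$.
\end{proof}

\subsection{Moduli of stable sheaves on fibers.}
Let $v_0=(0,r_0f,d_0)$ with $r_0\in\Z_{>0}$ and $d_0\in\Z$, and let $\beta\in\NS(X)_\Q$ satisfy $\chi_\beta(v_0)=0$. A sheaf $P$ of class $v_0$ is \emph{$\beta$-semistable} (resp.\ \emph{$\beta$-stable}) if $\chi_\beta(P_1)\le0$ (resp.\ $<0$) for $0\ne P_1\subsetneq P$. We call $(v_0,\beta)$ \emph{fine} if $\chi(x,v_0)=1$ for some $x\in K(X)$ and all $\beta$-semistable sheaves of class $v_0$ are $\beta$-stable.

\begin{prop}[{\cite{Br1}, \cite[Thm.~4.7]{Y1}, \cite[\S\S3.1, 3.2]{Y2}}]\label{prop:fine}
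Let $(v_0,\beta)$ be fine, and let $Y$ be the component of the moduli scheme of $\beta$-stable sheaves of class $v_0$ which contains the stable bundles on smooth fibers. Then $Y$ is a relatively minimal projective elliptic surface over $C$ and has a universal sheaf $\cP$. The functor $\Phi_\beta:\D(X)\to\D(Y)$ with kernel $\cP^\vee[1]$ is a relative equivalence, and $\Phi_\beta(\cP_y[1])=\cO_y$ for $y\in Y$.
\end{prop}

\begin{lem}\label{lem:fine}
If $\chi(x,v_0)=1$ for some $x\in K(X)$ and $(\beta\cdot D)\notin\Z$ for all roots $D$, then $(v_0,\beta)$ is fine.
\end{lem}

\begin{proof}
A stable factor $T$ of a strictly semistable sheaf has $\chi_\beta(T)=0$, so $c_1(T)$ is not a root. By Remark \ref{rem:brick}, $[T]=\lambda v_0$ with $0<\lambda<1$. But $\lambda=\chi(x,T)$ is an integer.
\end{proof}

\section{Stability associated to a weight}\label{sect:stab}

\subsection{Weights.}
Let $\theta=(\theta_1,\theta_2):N_0(X)\to\R^2$ be linear. Let $\cT_\theta$ consist of the fiber sheaves all of whose non-zero quotients have $\theta>0$, and $\cF_\theta$ of those all of whose non-zero subsheaves have $\theta<0$.

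\begin{defn}
$\theta$ is a \emph{weight} if $\theta(\varrho)>0$ and $(\cT_\theta,\cF_\theta)$ is a torsion pair in $\Coh_\pi(X)$. We then write $\cA_\theta=\langle\cF_\theta[1],\cT_\theta\rangle\subset\D_\pi(X)$ for the tilted heart.
\end{defn}

These categories are invariant under tensoring by $K_X$ and by line bundles from $C$. Non-zero sheaves in $\cF_\theta$ are purely $1$-dimensional. Only the sign of $\theta$ will matter, so we regard $\theta$ and $(a\theta_1,b\theta_2+c\theta_1)$ with $a,b>0$ as \emph{equivalent}. A weight with $\theta_1(\varrho)>0$ is equivalent to $\theta_{\gamma,H''}$ for some $\gamma,H''\in\NS(X)_\R$.

If $H$ is $\pi$-ample, then $\theta_{\gamma,\pm H}$ are weights. Indeed, in terms of Harder-Narasimhan filtrations for the slope $\chi_\gamma/(H\cdot c_1)$, the pair $(\cT_\theta,\cF_\theta)$ is (slopes $\ge0$, slopes $<0$) for $+H$ and (slopes $>0$, slopes $\le0$) for $-H$.

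\begin{lem}\label{lem:rigid}
Let $\cB$ be the heart of a bounded $t$-structure on $\D_\pi(X)$ which contains every $\cO_x$. Let $\theta:N_0(X)\to\R^2$ be linear and positive on the non-zero objects of $\cB$. Then $\theta$ is a weight and $\cB=\cA_\theta$.
\end{lem}

\begin{proof}
For $B\in\cB$, Serre duality gives $\Hom(B,\cO_x[i])=0$ unless $0\le i\le2$. So $B$ is a complex of locally free sheaves in degrees $-2,-1,0$ \cite[Prop.~5.4]{BM2}. Then $H^{-2}(B)$ is both torsion and torsion free, hence zero. A heart contained in $\langle\Coh_\pi(X)[1],\Coh_\pi(X)\rangle$ is the tilt at a torsion pair $(\cT,\cF)$ \cite[Lem.~1.1.2]{P}. The positivity of $\theta$ gives $\cT\subset\cT_\theta$ and $\cF\subset\cF_\theta$. Since $\Hom(\cT_\theta,\cF_\theta)=0$, both inclusions are equalities.
\end{proof}

For a weight $\theta$ put $\theta^\vee(0,\xi,a)=\theta(0,-\xi,a)$. By Lemma \ref{lem:rigid}, $\theta^\vee$ is a weight and
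\begin{equation}\label{eq:dual}
\cA_{\theta^\vee}=\{A^\vee[2]\mid A\in\cA_\theta\}.
\end{equation}

\subsection{$\theta$-semistability.}
We call $E\in\D(X)$ \emph{$\theta$-flat} if $\Hom(A,E[i])=0$ for all $A\in\cA_\theta$ and $i\ne1,2$. By Serre duality this is equivalent to $\Hom(E,A[i])=0$ for $i\ne0,1$, and also to
\begin{equation}\label{eq:flat}
\Hom(A,E[i])=0\ \ (i\le0),\qquad\Hom(E,A[i])=0\ \ (i<0)\qquad\text{for all }A\in\cA_\theta.
\end{equation}

\begin{lem}\label{lem:flat}
A $\theta$-flat object is a complex of locally free sheaves in degrees $-1,0$. If $E_\eta$ is a sheaf, then $E$ is $\theta$-flat if and only if $E$ is a sheaf with $\Hom(\cT_\theta,E)=\Hom(E,\cF_\theta)=0$. In particular a $\theta$-flat object with $E_\eta=0$ is zero.
\end{lem}

\begin{proof}
Taking $A=\cO_x$ gives the first claim. So $H^{-1}(E)$ is torsion free, and it vanishes if $E_\eta$ is a sheaf. For a sheaf $E$, the two stated conditions are the only cases of \eqref{eq:flat} with $A\in\cT_\theta$ or $A\in\cF_\theta[1]$ which are not automatic.
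\end{proof}

Suppose that $E_\eta\ne0$ lies in a slice $\cS$ and that $E_{1,\eta}\in\cS$. There is a unique $\lambda\in\Q$ such that
$$
w(E_1,E):=[E_1]-\lambda[E]\in N_0(X).
$$
If $E$ is a sheaf, a subsheaf $E_1$ with $E_{1,\eta}\in\cS$ (possibly $E_{1,\eta}=0$) is a \emph{test subsheaf}.

\begin{defn}\label{defn:ss}
$E$ is \emph{$\theta$-semistable} (resp.\ \emph{$\theta$-stable}) if it is $\theta$-flat, $E_\eta$ is a non-zero object of a slice $\cS$, and $\theta(w(E_1,E))\le0$ (resp.\ $<0$) for every exact triangle $E_1\to E\to E_2$ of non-zero $\theta$-flat objects with $E_{1,\eta},E_{2,\eta}\in\cS$.
\end{defn}

By Lemma \ref{lem:flat}, a $\theta$-semistable object of rank $\geq0$ is a sheaf.

\begin{prop}\label{prop:compare}
Let $E$ be a sheaf such that $E_\eta\neq0$ lies in a slice $\cS$. Then $E$ is $\theta$-semistable (resp.\ $\theta$-stable) if and only if $\theta(w(E_1,E))\le0$ (resp.\ $<0$) for all test subsheaves $E_1\ne0,E$.
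\end{prop}

\begin{proof}
Assume the inequalities. The image of a non-zero map from $\cT_\theta$ to $E$ would violate them, and so would the kernel of a non-zero map from $E$ to $\cF_\theta$. So $E$ is $\theta$-flat. By Lemma \ref{lem:flat} the triangles in Definition \ref{defn:ss} are short exact sequences of sheaves, so $E$ is (semi)stable.

Conversely let $E$ be (semi)stable and $E_1$ a test subsheaf. We modify $E_1$ as in \cite[Lem.~3.15]{Y}, by an argument which works for every weight. Let $\ol E_1/E_1$ be the maximal fiber subsheaf of $E/E_1$. Let $F\subset\ol E_1$ be maximal among the test subsheaves with $\Hom(F,\cF_\theta)=0$, and put $Q=\ol E_1/F$. By maximality, $Q$ has no subsheaf $Q'\ne0$ with $Q'_\eta\in\cS$ and $\Hom(Q',\cF_\theta)=0$.

By Serre duality there are no extensions between non-isomorphic simple objects of $\cS$. So every simple factor of $E_\eta$ is a quotient of $E_\eta$. If $Q_\eta\ne0$, we get a non-zero map $E_\eta\to Q_\eta$. It extends to $E\otimes\pi^*M\to Q$ for some line bundle $M$, and the image is a subsheaf $Q'$ as above. Hence $Q$ is a fiber sheaf. It has no non-zero subsheaf in $\cT_\theta$, so $Q\in\cF_\theta$.

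As $Q$ is the maximal fiber subsheaf of $E/F$, Lemma \ref{lem:flat} shows that $F$ and $E/F$ are $\theta$-flat. Moreover
$$
w(F,E)-w(E_1,E)=[F/F\cap E_1]-[E_1/F\cap E_1].
$$
The first sheaf on the right is a fiber sheaf and a quotient of $F$, so it lies in $\cT_\theta$. The second is a subsheaf of $Q$. Thus $\theta(w(E_1,E))\le\theta(w(F,E))\le0$, and the first inequality is strict unless $E_1=F$.
\end{proof}

\begin{cor}\label{cor:compare}
Let $\rk E>0$. If $\mu_f(E)>(\gamma\cdot f)$, then $E$ is $(f,G,H)$-(semi)stable if and only if $E$ is $\theta_{\gamma,H}$-(semi)stable. If $\mu_f(E)<(\gamma\cdot f)$, then $E$ is $(f,G,H)$-(semi)stable if and only if $E[1]$ is $\theta_{\gamma,-H}$-(semi)stable.
\end{cor}

\begin{proof}
The first claim is Proposition \ref{prop:compare}. By \eqref{eq:dual}, $F$ is $\theta$-flat if and only if $F^\vee[1]$ is $\theta^\vee$-flat. For a triangle $F_1\to F\to F_2$ as in Definition \ref{defn:ss} we have $\theta^\vee(w(F_2^\vee[1],F^\vee[1]))=\theta(w(F_1,F))$. So $F$ is $\theta$-(semi)stable if and only if $F^\vee[1]$ is $\theta^\vee$-(semi)stable. Apply this to $F=E^\vee$ and $\theta=\theta_{-\gamma,H}$.
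\end{proof}

\section{Finiteness of walls}\label{sect:wall}

We need a form of the finiteness results of \cite[\S4]{Y} which is valid for all fibers.

\begin{lem}\label{lem:finite}
Let $r=\rk v>0$ and let $B$ be a compact subset of $\{\gamma\in\NS(X)_\R\mid(\gamma\cdot f)<\mu_f(v)\}$. There is a finite set $\Sigma\subset N_0(X)$ with the following property. Let $E$ be a sheaf of class $v$ which is semistable for a weight with first component $\chi_{\gamma_0}$, $\gamma_0\in B$. If a test subsheaf $E_1$ satisfies $\chi_\gamma(w(E_1,E))\ge0$ for some $\gamma\in B$, then $w(E_1,E)\in\Sigma$.
\end{lem}

\begin{proof}
Fix an ample $\Q$-divisor $L$ with $(L\cdot f)=1$ and put $b=c_1(v)/r$. For a sheaf $F$ such that $F_\eta$ lies in the slice of $E_\eta$, set
$$
\xi(F)=c_1(F)-(\rk F)b\in f^\perp,\qquad k(F)=(\xi(F)\cdot L),\qquad|F|^2=-(\xi(F)^2),
$$
and let $a(F)$ be the top degree part of $\ch(F)e^{-b}$. Then $\xi(F)-k(F)f$ lies in the negative definite space $f^\perp\cap L^\perp$ and has norm $|F|$. Below, $K$ and the implied constants depend only on $v,B,L$. For a test subsheaf $F$ and $\gamma\in B$,
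\begin{equation}\label{eq:estimate}
\chi_\gamma(w(F,E))=a(F)+c_\gamma k(F)+O(1+|F|),
\end{equation}
where $c_\gamma=((b-\gamma)\cdot f)$ stays in a compact subset of $\R_{>0}$. If $F$ is torsion free of rank $\le r$, Bogomolov's inequality gives $a(F)\le-|F|^2/2r$. Indeed, otherwise \cite[Thm.~7.3.3]{HL} gives a subsheaf which destabilizes $F_\eta$.

Let $F$ be a test subsheaf with $E/F$ torsion free. Then $a(F)\ge a(E)+|F|^2/2r$. Since \eqref{eq:estimate} is $\le0$ for $\gamma_0$, we get $k(F)\le K$. Saturation does not decrease $k$, so $k\le K$ on all test subsheaves.

Let $T$ be the torsion subsheaf of $E_1$. Then $c_1(T)$ is effective of bounded degree, so $|T|$ is bounded. By \eqref{eq:estimate} for $\gamma_0$, $a(T)$ is bounded above. Applying Bogomolov's inequality to $E_1/T$ and enlarging $K$, we get $a(E_1)\le K-|E_1|^2/4r$. Now $k(E_1)\le K$, and \eqref{eq:estimate} is $\ge0$ for $E_1$ and $\gamma$. Hence $|E_1|$, $k(E_1)$ and $a(E_1)$ are bounded, and $[E_1]$ lies in a finite set.
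\end{proof}

\begin{cor}\label{cor:slide}
Let $\rk v>0$ and $\mu_f(v)\ne(\gamma\cdot f)$. Let $\varepsilon$ be the sign of $\mu_f(v)-(\gamma\cdot f)$ and put $\gamma_t=\gamma-\varepsilon tH$. Put $\widetilde E=E$ if $\varepsilon=1$ and $\widetilde E=E[1]$ if $\varepsilon=-1$. There is $t_0>0$ such that the following are equivalent for $0<t<t_0$ and $[E]=v$.
\begin{enumerate}
\item[(i)] $E$ is $(f,G,H)$-(semi)stable.
\item[(ii)] $\widetilde E$ is $\theta_{\gamma_t,H}$-(semi)stable.
\item[(iii)] $\widetilde E$ is $\theta_{\gamma_t,-H}$-(semi)stable.
\end{enumerate}
\end{cor}

\begin{proof}
By the duality in the proof of Corollary \ref{cor:compare} we may assume $\varepsilon=1$. Let $B$ be a small closed ball about $\gamma$. Since $\chi_{\gamma_t}=\chi_\gamma+t(H\cdot c_1)$, the three weights $\theta_{\gamma,H}$ and $\theta_{\gamma_t,\pm H}$ have the same sign at each point of $\Sigma$ for small $t>0$. Let $E$ be (semi)stable for one of them. By Lemma \ref{lem:finite}, all three are negative on any $w(E_1,E)\notin\Sigma$. Now apply Proposition \ref{prop:compare}.
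\end{proof}

\section{Relative Fourier-Mukai transforms}\label{sect:FM}

\subsection{A criterion for the preservation of stability.}
Let $\Phi:\D(X)\to\D(X')$ be a relative equivalence and $\theta$ a weight. We write $P_{x}=\Phi^{-1}(\cO_{x})$ for $x\in X'$, and $u=[P_x]\in\Pi(X)$.

\begin{lem}\label{lem:normal}
There is $l$ such that the $P_x[l]$, $x\in X'_U$, form a flat family of sheaves. They all lie in $\cT_\theta$ or all lie in $\cF_\theta$, according to the sign of $\theta$ on their class.
\end{lem}

\begin{proof}
We use an argument from \cite[\S2]{BM1}. Let $H^i$ be the cohomology objects of $P_x$ for the heart $\Coh_\pi(X)$ or the heart $\cA_\theta$. Both hearts are invariant under $\otimes K_X$. So the spectral sequence
$$
E_2^{p,q}=\textstyle\bigoplus_i\Hom(H^i,H^{i+q}[p])\Rightarrow\Hom(P_x,P_x[p+q])
$$
is concentrated in $0\le p\le2$, and $\sum_i\dim\Hom(H^i,H^i[1])\le2$. Equivalences commute with Serre functors, so $H^i(K_X)\cong H^i$. Also $\chi(H^i,H^i)=0$, as the fiber is irreducible. Hence each non-zero $H^i$ contributes at least $2$ to the sum, and $P_x$ lies in a shift of each heart.

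The locus where a family of complexes is a sheaf in a given degree is open, and the family is a flat sheaf there. Since $X'_U$ is connected, the lemma follows.
\end{proof}

Thus exactly one shift of $\Phi$ satisfies $P_x\in\cA_\theta$ for all $x\in X'_U$. We call it \emph{normalized}. We say that $\Phi$ is \emph{adapted} to $\theta$ if $P_x\in\cA_\theta$ for all $x\in X'$.

\begin{thm}\label{thm:criterion}
Let $\Phi$ be normalized for $\theta$.
\begin{enumerate}
\item[(1)] If $\Phi$ is adapted, then $\theta'=\Phi_*\theta$ is a weight and $\Phi(\cA_\theta)=\cA_{\theta'}$. An object $E$ is $\theta$-(semi)stable if and only if $\Phi(E)$ is $\theta'$-(semi)stable.
\item[(2)] If $\Phi$ is not adapted and $\theta_1=\chi_\gamma$, then there is a $\theta$-stable sheaf $E$ of rank $1$, with $\mu_f(E)>(\gamma\cdot f)$ and $\rk\Phi(E)\ne0$, such that no shift of $\Phi(E)$ is a two-term complex of locally free sheaves. In particular no shift of $\Phi(E)$ is semistable for any weight or triple.
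\end{enumerate}
\end{thm}

For (2) we need enough stable sheaves.

\begin{lem}\label{lem:test}
Assume $\theta_1=\chi_\gamma$. Let $A,B\in\cA_\theta$ be non-zero and supported on distinct fibers $X_a,X_b$. For every sufficiently high power $L$ of an ample line bundle there is a $\theta$-stable sheaf $E$ with $E_\eta\cong L_\eta$, $\Hom(A,E[1])\ne0$ and $\Hom(E,B)\ne0$.
\end{lem}

\begin{proof}
We may assume $((L-\gamma)\cdot\Gamma)>1$ for all curves $\Gamma$ in fibers. A $1$-dimensional quotient of $L$ supported on fibers is an extension of some $L_{|D}$, $D>0$, by a $0$-dimensional sheaf. So it has $\chi_\gamma\ge((L-\gamma)\cdot D)-(D^2)/2>1$. Hence $L$ is $\theta$-flat, and both $L_{|X_c}$ and the kernel of $L_{|X_c}\to\cO_x$ lie in $\cT_\theta$. Let $\cB_L$ be the Serre subcategory of $\cA_\theta$ generated by all $L_{|X_c}$. It contains the $0$-dimensional sheaves, and it contains $L_{|D}$ for every sum of fibers $D$.

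We claim that each object of $\cA_\theta$ lies in $\cB_L$ for $L\gg0$. Let $M$ be a purely $1$-dimensional fiber sheaf, and $D$ a sum of fibers such that $M$ is an $\cO_D$-module. Note that $\cO_D(D)\cong\cO_D$. For $L\gg0$ there is a surjection $(L^{-1}_{|D})^{\oplus m}\to M^\vee[1]$. Dualizing it gives an exact sequence of sheaves
$$
0\to M\to L_{|D}^{\oplus m}\to M'\to0,\qquad M'\in\cT_\theta.
$$
If $M\in\cT_\theta$, this shows $M\in\cB_L$, so the claim holds for $\cT_\theta$. If $M\in\cF_\theta$, fix one such sequence. Then $M[1]$ is a quotient of $M'$ in $\cA_\theta$, and the claim follows.

Take $L$ with $A,B\in\cB_L$. A non-zero quotient of $A$ is a subquotient of $L_{|X_a}$, and a non-zero subobject of $B$ is a subquotient of $L_{|X_b}$. So there is an exact sequence $0\to J\to L_{|X_a+X_b}\to Q\to0$ in $\cA_\theta$ with $\Hom(A,Q)\ne0$ and $\Hom(J,B)\ne0$. Let $E[1]$ be the cone of $L\to Q$. We have exact triangles
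$$
Q[-1]\to E\to L,\qquad L(-X_a-X_b)\to E\to J.
$$
The first gives the first half of \eqref{eq:flat} and $\Hom(A,Q)\subset\Hom(A,E[1])$. The second gives the other half and $\Hom(J,B)\subset\Hom(E,B)$. So $E$ is a $\theta$-flat sheaf. It is $\theta$-stable by Lemma \ref{lem:flat}, because $L_\eta$ is simple in its slice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(1) Apply Lemma \ref{lem:rigid} to $\Phi(\cA_\theta)$ and $\theta'$. Then $\Phi$ matches flat objects. By Lemma \ref{lem:generic} it matches the remaining data in Definition \ref{defn:ss}.

(2) For some $z\in X'\setminus X'_U$ and $j\ne0$, the $\cA_\theta$-cohomology object $H^j(P_z)$ is non-zero. For a $\theta$-flat $E$, the spectral sequence $\Hom(H^{-q}(P_z),E[p])\Rightarrow\Hom(P_z,E[p+q])$ has only the columns $p=1,2$, so it degenerates.

Take $y\in X'_U$. Put $(A,B)=(H^j(P_z),P_y)$ if $j>0$, and $(A,B)=(P_y,H^j(P_z))$ if $j<0$. Lemma \ref{lem:test} for $A$ and $B(K_X)$ gives $E$ with $\Hom(A,E[1])\ne0$ and $\Hom(B,E[2])\ne0$. Therefore $\Hom(\cO_y\oplus\cO_z,\Phi(E)[i])$ is non-zero for $i=1-j$ and $i=2$ if $j>0$, and for $i=1$ and $i=2-j$ if $j<0$. In both cases the two degrees differ by at least $2$. This is impossible for a shift of a two-term complex of locally free sheaves. Finally $\rk\Phi(E)=\chi(L,u)\ne0$ for $L\gg0$.
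\end{proof}

By (1), if $\Phi$ is adapted to $\theta$ and $\Psi$ is adapted to $\Phi_*\theta$, then $\Psi\circ\Phi$ is adapted to $\theta$.

\subsection{The case of irreducible fibers.}

\begin{thm}\label{thm:irr}
Assume that all fibers are irreducible. Then every relative equivalence preserves $\theta$-stability for every weight $\theta$, and Theorem \ref{thm:A} holds. If $\rk\ol\Phi(v)=0$ instead, the conclusion holds with $G'$-twisted (semi)stability of $1$-dimensional sheaves with respect to $H'+nf'$, $n\gg0$.
\end{thm}

\begin{proof}
Since $U=C$, a normalized equivalence is adapted. This proves the first claim.

Choose a rational $t$ in Corollary \ref{cor:slide} with $\chi_{\gamma_t}(u)\ne0$. By Lemma \ref{lem:normal}, one shift of $\Phi$ is adapted to both weights $\theta_{\gamma_t,\pm H}$, and we replace $\Phi$ by it. The transformed weights are equivalent to $\theta_{\gamma',\pm H''}$ with $\gamma',H''$ rational. They are injective on $\Pi(X')$, so $(H''\cdot f')\ne0$. Choose $H'\in\Q H''+\Q f'$ with $(H'\cdot f')=1$ and $({H'}^2)=0$. It is relatively ample because the fibers are irreducible. Choose $G'$ of positive rank with $c_1(G')/\rk G'=\gamma'$.

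Put $F=\Phi(\widetilde E)$ and $v'=\ol\Phi(\varepsilon v)$. For either choice of sign, $E$ is $(f,G,H)$-(semi)stable if and only if $F$ is $\theta_{\gamma',\pm H'}$-(semi)stable. Since $\chi_{\gamma_t}(\varepsilon v_f)>0$, Lemma \ref{lem:generic} gives
$$
\chi_{\gamma'}(v'_{f'})=(c_1(v')\cdot f')-\rk v'\,(\gamma'\cdot f')>0.
$$
If $\rk v'\ne0$, then $\mu_{f'}(v')-(\gamma'\cdot f')$ has the sign of $\rk v'$. Theorem \ref{thm:A} follows from Corollary \ref{cor:compare}, applied to $F$ if $\rk v'>0$ and to $F[-1]$ if $\rk v'<0$.

If $\rk v'=0$, add a multiple of $f'$ to $\gamma'$ so that $\chi_{\gamma'}(v')<0$. For a sheaf $F$ of class $v'$, a subsheaf $F_1$ and $w=w(F_1,F)$, the inequality of twisted semistability reads
$$
\chi_{\gamma'}(w)\le\frac{\chi_{\gamma'}(v')}{(c_1(v')\cdot(H'+nf'))}\,(H'\cdot c_1(w)).
$$
Here $c_1(w)$ lies in a finite set and $\chi_{\gamma'}(w)$ in a discrete set. So for $n\gg0$ the inequality is equivalent to $\theta_{\gamma',H'}(w)\le0$, and likewise for the strict inequalities. Proposition \ref{prop:compare} completes the proof.
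\end{proof}

\begin{rem}
For $\Phi=\Phi_\beta$ write $\gamma\equiv\beta+sH+\alpha \bmod \Q f$ with $\alpha\in f^\perp\cap H^\perp$. Up to a scalar, $(H'\cdot c_1)$ is the transform of $\chi_{\beta+\alpha}$, whereas the divisor used in \cite{Y} corresponds to $\chi_\beta$. The two agree when $\alpha=0$, which is the case of \cite[Rem.~6.7]{Y}.
\end{rem}

\subsection{Transforms defined by stable sheaves on fibers.}

\begin{lem}\label{lem:twist}
Let $\theta$ be a weight with $\theta_1(\varrho)>0$, and let $\sigma\in W$. There is a composition $\Theta$ of inverse spherical twists which is adapted to $\theta$ and satisfies $\ol\Theta(\varrho)=\varrho$ and $c_1(\ol\Theta(w))=\sigma(c_1(w))$ for $w\in N_0(X)$.
\end{lem}

\begin{proof}
By composition, we may assume that $\sigma$ is the reflection in a component $\Gamma$. Let $S=\cO_\Gamma(k)$, where $k$ is the least integer with $\theta(\cO_\Gamma(k))>0$. Then $S\in\cT_\theta$. No subsheaf of $S(-1)$ has $\theta>0$, so $S(-1)\in\cF_\theta$.

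Let $R_S(E)=\mathrm{cone}(\mathbf{R}\Hom(S,E)\otimes S\to E)$ be the spherical twist. It fixes $\cO_x$ for $x\notin\Gamma$. For $x\in\Gamma$ we have $\mathbf{R}\Hom(S,\cO_x)=\mathbb{C}\oplus\mathbb{C}[-1]$, so the cohomology sheaves of $R_S(\cO_x)$ are $H^{-1}=S(-1)$ and $H^0=S$. Hence $\Theta=R_S^{-1}$ is adapted. It acts on $N_0(X)$ by $w\mapsto w+(c_1(w)\cdot\Gamma)[S]$.
\end{proof}

For the rest of this subsection $(v_0,\beta)$ is fine and $\vartheta=\theta_{\beta,-H}$. The next lemma is essentially due to Yoshioka: see \cite[Lem.~3.2.1]{Y2} and \cite{Y3} for (1), and \cite[Lem.~2.4]{Y} for (2). We include short proofs.

\begin{lem}\label{lem:beta}
\begin{enumerate}
\item[(1)] $\Phi_\beta$ is adapted to $\vartheta$ and $\Phi_\beta(\cA_\vartheta)=\Coh_\pi(Y)$. The transformed weight is $\vartheta'=((H_Y\cdot c_1),r_0\chi_{\beta_Y})$, where $H_Y,\beta_Y\in\NS(Y)_\Q$ and $H_Y$ is relatively ample.
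\item[(2)] Let $\delta=(0,D,a)$ with $D$ an effective root, $a\in\Z$ and $\chi_\beta(\delta)<0$. Then $\delta$ is the class of a sheaf in $\cF_\vartheta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\cP_y\in\cF_\vartheta$, so $\Phi_\beta$ is adapted. Since $\vartheta'(\varrho)=(0,r_0)$, the weight $\vartheta'$ has the stated form for some $H_Y,\beta_Y$. Suppose that $0\ne F\in\cF_{\vartheta'}$, and write $F[1]=\Phi_\beta(A)$ with $A\in\cA_\vartheta$. For the infinitely many $y$ in the support of $F$,
$$
\Hom(\cP_y,H^{-1}(A))=\Ext^1(\cO_y,F)\ne0.
$$
All slopes of $H^{-1}(A)$ are $\le0$. So each such $\cP_y$ is one of the finitely many stable factors of its Harder-Narasimhan piece of slope $0$, a contradiction. Hence $\cF_{\vartheta'}=0$. Then $\vartheta'$ is positive on line bundles of arbitrarily negative degree on any irreducible curve $\Gamma$ in a fiber, which forces $(H_Y\cdot\Gamma)>0$.

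(2) Take $t>0$ with $\chi_{\beta-tH}(\delta)=0$ and put $\zeta=\theta_{\beta-tH,H}$, so that $\zeta(\delta)>0$. By Lemma \ref{lem:twist} there is $\Theta$ adapted to $\zeta$ with $\ol\Theta(\delta)=[\cO_\Gamma(k)]$ for some $\Gamma$ and $k$. This sheaf has positive weight, so it lies in $\cT_{\Theta_*\zeta}$. Thus $S=\Theta^{-1}(\cO_\Gamma(k))\in\cA_\zeta$ has class $\delta$. Now $\zeta_1(S)=0$, while $\zeta_1\geq0$ on $\cT_\zeta$ and $\zeta_1<0$ on non-zero sheaves of $\cF_\zeta$. So $S\in\cT_\zeta$, and all subsheaves of $S$ have $\zeta_1\le0$. The non-zero ones are therefore $1$-dimensional and have $\chi_\beta<0$.
\end{proof}

\begin{thm}\label{thm:roots}
Let $\theta$ be a weight with $\theta_1=\chi_\gamma$, and let $\epsilon$ be the sign of $\theta(v_0)$. Then $\Phi_\beta$ preserves $\theta$-stability if and only if
\begin{equation}\label{eq:roots}
\epsilon\chi_\beta(\delta)>0\ \Longrightarrow\ \epsilon\theta(\delta)>0
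\end{equation}
for all $\delta=(0,D,a)$ with $D$ an effective root and $a\in\Z$. Otherwise the conclusion of Theorem \ref{thm:criterion} (2) holds.
\end{thm}

\begin{proof}
By Lemma \ref{lem:normal}, $\epsilon\ne0$. By Theorem \ref{thm:criterion} we must show that \eqref{eq:roots} holds if and only if all $\cP_y$ lie in $\cT_\theta$ (for $\epsilon=1$) or all lie in $\cF_\theta$ (for $\epsilon=-1$). The sheaves $\cP_y^\vee[1]$ form the universal family for $((0,r_0f,-d_0),-\beta)$. By \eqref{eq:dual}, $\cP_y\in\cT_\theta$ if and only if $\cP_y^\vee[1]\in\cF_{\theta^\vee}$. So we may assume $\epsilon=-1$.

Assume \eqref{eq:roots} and suppose $\cP_y\notin\cF_\theta$. Choose a non-zero subsheaf $T\subset\cP_y$ in $\cT_\theta$ with $(H\cdot c_1(T))$ minimal. The image of a non-zero map from $T$ or $T(-K_X)$ to $T$ lies in $\cT_\theta$. By minimality and purity the map is injective, hence bijective. So Remark \ref{rem:brick} applies. Since $T\ne\cP_y$, we have $\chi_\beta(T)<0$. If $c_1(T)$ is a root, then $\theta(T)<0$ by \eqref{eq:roots}. Otherwise $[T]=\lambda v_0+\chi_\beta(T)\varrho$ with $\lambda>0$, and again $\theta(T)<0$. This contradicts $T\in\cT_\theta$.

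Conversely assume that all $\cP_y$ lie in $\cF_\theta$, so that $\Phi_\beta(\cA_\theta)=\cA_{\theta'}$ for $\theta'=\Phi_{\beta*}\theta$. Let $\chi_\beta(\delta)<0$ and take $S\in\cF_\vartheta$ of class $\delta$. By Lemma \ref{lem:beta}, $\Phi_\beta(S[1])$ is a sheaf, so its $\cA_{\theta'}$-cohomology lies in degrees $0,1$. The $\cA_\theta$-cohomology of $S[1]$ in degree $-1$ is the $\cT_\theta$-part of $S$, which therefore vanishes. So $S\in\cF_\theta$ and $\theta(\delta)<0$.
\end{proof}

Theorem \ref{thm:B} is the case $\theta=\theta_{\gamma,H}$. Adding $v_0$ to $\delta$ fixes $\chi_\beta$ and increases $\epsilon\theta$. So it suffices to test the finitely many roots $0<D<r_0X_c$, with one value of $a$ for each.

\subsection{Correction along the reducible fibers.}

\begin{thm}\label{thm:correct}
Let $\theta$ be a weight with $\theta_1=\chi_\gamma$, and let $\Phi$ be a normalized relative equivalence with $\theta_1(u)\ne0$. There is a relative autoequivalence $\Xi$ of $\D(X')$ such that
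\begin{enumerate}
\item[(i)] $\ol\Xi$ is the identity of $N(X')$,
\item[(ii)] the kernel of $\Xi$ is $\cO_\Delta$ on $X'_U\times X'$, and
\item[(iii)] $\Xi\circ\Phi$ is adapted to $\theta$.
\end{enumerate}
It is unique up to tensoring by a numerically trivial line bundle.
\end{thm}

Since $\rk\Phi(G)=\chi(G,u)=\rk G\,\chi_\gamma(u)$, this implies Theorem \ref{thm:C}.

\begin{proof}
\emph{Step 1.} For an ample $\Q$-divisor $H'$ on $X'$ put $h(w)=(H'\cdot c_1(\ol\Phi(w)))$ on $N_0(X)$. Define $H_0\in\NS(X)_\R/\R f$ by
$$
h-h(\varrho)\chi_\gamma=(H_0\cdot c_1).
$$
On the plane $\Pi(X)$ the form $h$ is non-zero, and $h(u)=0\ne\chi_\gamma(u)$. Hence $(H_0\cdot f)\ne0$. For a root $D$ we have $(H_0\cdot D)=h(0,D,(\gamma\cdot D))$. This is a non-zero linear function of $H'$, being the intersection with a real class of square $-2$. The hyperplanes $D^\perp$ are locally finite outside $f^\perp$. So we can choose $H'$ such that $H_0$ is orthogonal to no root.

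Choose $\sigma\in W$ such that $\sigma(H_0)$ or $-\sigma(H_0)$ is $\pi$-ample, and take $\Theta$ as in Lemma \ref{lem:twist}. A solution $\Xi$ for $(\Phi\circ\Theta^{-1},\Theta_*\theta)$ is a solution for $(\Phi,\theta)$. This replacement changes $H_0$ to $\sigma(H_0)$, so we may assume that $H_0$ or $-H_0$ is $\pi$-ample.

\emph{Step 2.} We construct an adapted $\Psi:\D(X)\to\D(Y)$ such that $\Psi(P_x)$ is a skyscraper sheaf for $x\in X'_U$, and $h\circ\ol\Psi^{-1}=(L\cdot c_1)$ with $L$ or $-L$ relatively ample. Let $v_0=(0,r_0f,d_0)=\pm u$ be the class of the sheaves in Lemma \ref{lem:normal}. If $r_0=0$, they are skyscraper sheaves and $h=(H_0\cdot c_1)$. We take for $\Psi$ the identity.

Let $r_0>0$. Then $h(\varrho)\ne0$ and $h=h(\varrho)\chi_\beta$ with $\beta$ rational and $\chi_\beta(v_0)=0$. If $D$ is a root and $a\in\Z$, then $c_1(\ol\Phi(0,D,a))$ is a root, so $h(0,D,a)\ne0$. Thus $(\beta\cdot D)\notin\Z$. Also $\chi(\Phi^{-1}(\cO_{X'}),v_0)=\pm1$. By Lemma \ref{lem:fine}, $(v_0,\beta)$ is fine.

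Since $H_0=h(\varrho)(\gamma-\beta)$, one of $\pm(\beta-\gamma)$ is $\pi$-ample. We have $\chi_\gamma=\chi_\beta+((\beta-\gamma)\cdot c_1)$. So all $\cP_y$ lie in $\cT_\theta$ if $\beta-\gamma$ is $\pi$-ample, and all lie in $\cF_\theta$ otherwise. Hence a shift $\Psi$ of $\Phi_\beta$ is adapted, and Lemma \ref{lem:beta} gives $L$. By Lemma \ref{lem:normal} for $\theta_{\beta,-H}$, the sheaves $P_x[l]$, $x\in X'_U$, are $\beta$-semistable. They form an irreducible family whose general member lies on a smooth fiber, so they are among the $\cP_y$. As $P_x$ and $\Psi^{-1}(\cO_y)$ both lie in $\cA_\theta$, the shifts agree.

\emph{Step 3.} Put $\Xi=\Psi\circ\Phi^{-1}$. It sends the skyscraper sheaves of $X'_U$ to skyscraper sheaves. So over $U$ its kernel is a line bundle on the graph of an injective morphism $X'_U\to Y_U$ over $C$ (see the proof of \cite[Cor.~5.23]{H}). By uniqueness of relatively minimal models, this morphism extends to an isomorphism $X'\cong Y$. We compose $\Psi$ with its inverse and with a twist by a line bundle. Then $Y=X'$, and (ii) and (iii) hold.

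The kernel of $\Xi$ is supported on $X'\times_CX'$. So it is $\cO_\Delta$ outside $Z=\bigcup_{c\notin U}X'_c\times X'_c$. By the localization sequence, its class in $K(X'\times X')$ is $[\cO_\Delta]+\sum n_{ij}[\cO_{\Gamma_i\times\Gamma_j}]$ modulo sheaves of dimension $\le1$ on $Z$. Here $n_{ij}\in\Z$, and $\Gamma_i,\Gamma_j$ are components of one reducible fiber. For $w$ of rank $0$ with $c_1(w)=\xi$ we get
\begin{equation}\label{eq:tau}
c_1(\ol\Xi(w))=\tau(\xi):=\xi+\sum n_{ij}(\xi\cdot\Gamma_i)\Gamma_j .
\end{equation}

\emph{Step 4.} We show that the isometry $\tau$ fixes each $\Gamma_i$. We have $(\tau(\xi)\cdot L)=(\xi\cdot H')$ for $\xi\in{f'}^\perp$. Since $\tau(f')=f'$, it is $L$ that is relatively ample. So $\tau$ and $\tau^{-1}$ send effective roots to effective roots. Hence $\tau$ permutes the components of each reducible fiber. Write such a fiber as a multiple of a primitive divisor $f_0$.

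Suppose that $\Gamma_j$ has multiplicity $1$ in $f_0$ and $\Gamma_j=\tau(\Gamma_k)$ with $k\ne j$. Then $\Gamma_k$ also has multiplicity $1$. Comparing coefficients of $\Gamma_j$ in \eqref{eq:tau}, we see that $D=\sum_in_{ij}\Gamma_i$ satisfies
$$
(D\cdot\Gamma_l)=\delta_{lk}-\delta_{lj}\quad\text{for all }l.
$$
After subtracting a multiple of $f_0$, the divisor $D$ is supported on the $ADE$ configuration $\bigcup_{l\ne k}\Gamma_l$, where it is non-zero and anti-nef. So it contains the fundamental cycle $D_0=f_0-\Gamma_k$, and $(D\cdot D_0)\le(D_0^2)=-2$. But $(D\cdot D_0)=-(D\cdot\Gamma_k)=-1$.

Thus $\tau$ fixes all components of multiplicity $1$. An automorphism of an extended Dynkin diagram with this property is trivial.

\emph{Step 5.} The class $c_1(\Xi(\cO_{X'}))$ is that of a divisor supported on reducible fibers. Twisting by its negative preserves (ii), (iii) and $\tau$. So we may assume $\ol\Xi[\cO_{X'}]=[\cO_{X'}]+a\varrho$. As $\ol\Xi$ preserves the Euler form, $a=0$. Hence $\ol\Xi$ preserves Euler characteristics, as well as ranks.

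By Step 4, $\tau(\xi)-\xi$ is a combination of the $\Gamma_j$ which is orthogonal to all of them. So $\tau(\xi)=\xi+\ell(\xi)f'$ with $\ell$ linear. Since $\tau$ is an isometry, $\ell(\xi)(\xi\cdot f')=0$ for all $\xi$. Therefore $\ell=0$, which proves (i).

\emph{Uniqueness.} For two solutions, $\Xi'=\Xi_2\circ\Xi_1^{-1}$ preserves $\cA_{\Phi_*\theta}$ and all classes. Subobjects of $\cO_x$ in this heart are sheaves. So every subobject of $\Xi'(\cO_x)$ has $(H'\cdot c_1)\ge0$. Applied to $H^{-1}(\Xi'(\cO_x))[1]$, this shows that $\Xi'(\cO_x)$ is a sheaf, of class $\varrho$. By \cite[Cor.~5.23]{H}, $\Xi'$ is an automorphism followed by a twist by a line bundle. The automorphism is trivial by (ii), and the line bundle is numerically trivial by (i).
\end{proof}

\subsection{Relation with Gieseker stability.}

\begin{thm}\label{thm:Gieseker}
Let $(f,G,H)$ be any triple, $\rk v>0$ and $\mu_f(v)\ne(\gamma\cdot f)$. There are a relative autoequivalence $\Psi$ of $\D(X)$ and $\beta',H'\in\NS(X)_\Q$, with $H'$ $\pi$-ample, such that an object $E$ of class $v$ is $(f,G,H)$-(semi)stable if and only if $\Psi(E)$ is a $\beta'$-twisted Gieseker (semi)stable torsion free sheaf with respect to $H'+nf$, $n\gg0$.
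\end{thm}

\begin{proof}
Put $\alpha=\gamma-(\gamma\cdot f)H$ and choose $m\ge2$ such that $mH$ and $m\alpha$ are integral. The fractions $d_0/r_0$ with $r_0=m^k$, $k\ge1$, and $d_0\equiv1\bmod m$ are dense in $\R$. So we can choose one for which $\beta=\alpha+(d_0/r_0)H$ is one of the $\gamma_t$ in Corollary \ref{cor:slide}. Put $v_0=(0,r_0f,d_0)$.

Let $D$ be a root in a fiber $ef_0$ with $f_0$ primitive. Then $D\equiv D_0\bmod\Z f_0$ with $0<D_0<f_0$. Since $e(H\cdot f_0)=1$ and $0<e(H\cdot D_0)<1$, we have $(H\cdot D)\notin\Z$. As $r_0\beta-H$ is integral, $(\beta\cdot D)\notin\Z$. The integers $\chi(\cO_X,v_0)=d_0$ and $\chi(\cO_X(mH),v_0)=d_0-mr_0$ are coprime. So $(v_0,\beta)$ is fine.

Over the smooth fibers, the determinant identifies $Y$ with $\Pic^{d_0}$ by Atiyah's classification. A power of $\cO_X(mH)$ identifies $\Pic^{d_0}$ with $\Pic^1=X$. By relative minimality, $Y\cong X$ over $C$.

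By Corollary \ref{cor:slide} and Lemma \ref{lem:beta}, $E$ is $(f,G,H)$-(semi)stable if and only if $F=\Phi_\beta(\widetilde E)$ is $\vartheta'$-(semi)stable. Moreover $\rk F=\varepsilon r_0\rk v\,(\mu_f(v)-d_0/r_0)>0$. By Proposition \ref{prop:compare}, $\vartheta'$-semistability says that $F$ is a torsion free sheaf and that
$$
\Bigl(\mu_f(F_1),\ \frac{(c_1(F_1)\cdot H_Y)}{\rk F_1},\ \frac{\chi(F_1(-\beta_Y))}{\rk F_1}\Bigr),\qquad 0\ne F_1\subset F,
$$
is lexicographically largest at $F_1=F$. Stability says that it is largest only there. This is $\beta_Y$-twisted Gieseker (semi)stability with respect to $H_Y+nf$, $n\gg0$ (cf.\ \cite[\S2.1]{Y}).
\end{proof}

Twisted Gieseker semistable sheaves have a projective moduli space \cite{MW}, so Theorem \ref{thm:D} follows.

\section{An example}\label{sect:ex}

Let $X$ have a section $\sigma$ and exactly one reducible fiber $\Gamma_1+\Gamma_2$, of type $I_2$, with $(\sigma\cdot\Gamma_1)=1$. Take $v_0=(0,f,1)$ and $\beta=\sigma+\frac14\Gamma_1$. Then $(\beta\cdot\Gamma_i)=\frac12$, the pair $(v_0,\beta)$ is fine, and $Y\cong X$.

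The effective roots are $\Gamma_i+nf$ with $n\ge0$, and only $n=0$ has to be tested. Put $g_i=(\gamma\cdot\Gamma_i)$. The condition of Theorem \ref{thm:B} is $g_1,g_2\le1$ when $g_1+g_2\le1$, and $g_1,g_2>0$ when $g_1+g_2>1$. Hence $\Phi_\beta$ fails to preserve $\theta_{\gamma,H}$-stability exactly on the two quadrants
$$
\{g_1>1,\ g_2\le0\}\cup\{g_2>1,\ g_1\le0\}.
$$

For such $\gamma$ let $E$ be the stable sheaf of Theorem \ref{thm:criterion} (2). By Lemma \ref{lem:finite}, $E$ remains stable for all parameters in a neighborhood of $\gamma-tH$, where $t>0$ is small. So $E$ is also stable for some $G$ which is general with respect to $[E]$. Thus the generality of $G$ cannot replace the irreducibility of the fibers in \cite[Thm.~1.1]{Y}.

\begin{thebibliography}{LLM}

\bibitem[AP]{AP} D. Abramovich, A. Polishchuk, \emph{Sheaves of $t$-structures and valuative criteria for stable complexes}, J. reine angew. Math. 590 (2006).

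\bibitem[BH]{BH} M. Bernardara, G. Hein, \emph{The Euclid-Fourier-Mukai algorithm for elliptic surfaces}, Asian J. Math. 18 (2014).

\bibitem[Br1]{Br1} T. Bridgeland, \emph{Fourier-Mukai transforms for elliptic surfaces}, J. reine angew. Math. 498 (1998).

\bibitem[Br2]{Br2} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[BM1]{BM1} T. Bridgeland, A. Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. 236 (2001).

\bibitem[BM2]{BM2} T. Bridgeland, A. Maciocia, \emph{Fourier-Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002).

\bibitem[F]{F} R. Friedman, \emph{Vector bundles and $SO(3)$-invariants for elliptic surfaces}, J. Amer. Math. Soc. 8 (1995).

\bibitem[H]{H} D. Huybrechts, \emph{Fourier-Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

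\bibitem[LLM]{LLM} W. Liu, J. Lo, C. Martinez, \emph{Fourier-Mukai transforms and stable sheaves on Weierstrass elliptic surfaces}, arXiv:1910.02477.

\bibitem[LM]{LM} J. Lo, C. Martinez, \emph{Geometric stability conditions under autoequivalences and applications: elliptic surfaces}, arXiv:2210.01261.

\bibitem[MW]{MW} K. Matsuki, R. Wentworth, \emph{Mumford-Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. 8 (1997).

\bibitem[P]{P} A. Polishchuk, \emph{Constant families of $t$-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).

\bibitem[U]{U} H. Uehara, \emph{Autoequivalences of derived categories of elliptic surfaces with non-zero Kodaira dimension}, arXiv:1501.06657.

\bibitem[Y]{Y} K. Yoshioka, \emph{Stability and Fourier-Mukai transforms on an eliptic surface}, arXiv:2604.26204.

\bibitem[Y1]{Y1} K. Yoshioka, \emph{Twisted stability and Fourier-Mukai transform II}, Manuscripta Math. 110 (2003).

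\bibitem[Y2]{Y2} K. Yoshioka, \emph{Perverse coherent sheaves and Fourier-Mukai transforms on surfaces II}, Kyoto J. Math. 55 (2015).

\bibitem[Y3]{Y3} K. Yoshioka, \emph{Wall crossing for moduli of stable sheaves on an elliptic surface}, arXiv:2010.03163.

\bibitem[Y4]{Y4} K. Yoshioka, \emph{A note on stability conditions on an elliptic surface}, arXiv:2211.08079.

\end{thebibliography}

\end{document}
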